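\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\PV}{PV}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\wps}{\mathrm{per}^\star}

\begin{document}

\title[A short proof of the continuum limit of step motion]
{A short proof of the continuum limit of step motion with elasticity
on vicinal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the theorem of [Gao, Liu and Lu,
J. Nonlinear Sci. 2017] that a Burton-Cabrera-Frank type step model with
elasticity converges, at first order in the step height, to the strong
solution of a nonlocal fourth order PDE. The error is controlled by a single
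energy estimate for the terrace widths. No corrected solution, linearized
equation or singular quadrature formula is needed. The same rate is obtained
in the maximum norm, for initial heights in $W^{6,2}$.
\end{abstract}

\maketitle

\section{Introduction}

In this note, we return to the passage from step flow to a continuum equation
for a vicinal surface with elastic interactions. Models of
Burton-Cabrera-Frank (BCF) type \cite{BCF} describe such a surface by one ODE
for each step, and the question is what happens when the step height tends to
zero. Our purpose is to give an elementary proof of the known answer.

Fix a period $L>0$. Consider steps of height $a=1/N$ at ordered locations
$x_i(t)<x_{i+1}(t)$, with
\begin{equation}\label{period}
x_{i+N}=x_i+L,\qquad i\in\mathbb{Z}.
\end{equation}
Modifying a model of \textsc{Xiang} \cite{Xiang}, \textsc{Gao, Liu and Lu}
\cite{GLL} introduced the system
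\begin{equation}\label{ODE}
\frac{\mathrm{d}x_i}{\mathrm{d}t}
=\frac1a\biggl(\frac{f_{i+1}-f_i}{x_{i+1}-x_i}
-\frac{f_i-f_{i-1}}{x_i-x_{i-1}}\biggr),
\end{equation}
whose chemical potential is
\begin{equation}\label{fi}
f_i=-\frac2L\sum_{j\neq i}\frac{a}{x_j-x_i}
+\biggl(\frac1{x_{i+1}-x_i}-\frac1{x_i-x_{i-1}}\biggr)
+\biggl(\frac{a^2}{(x_{i+1}-x_i)^3}-\frac{a^2}{(x_i-x_{i-1})^3}\biggr).
\end{equation}
The sum runs over all integers $j\ne i$ and is taken symmetrically about $i$.
It equals $\frac{\pi a}{L}\sum_{k=1}^{N-1}\cot\frac{\pi(x_{i+k}-x_i)}{L}$, so
\eqref{ODE} is a smooth ODE on the open set of ordered configurations.

The corresponding equation for the height $h(x,t)$ is
\begin{equation}\label{PDE}
h_t=\mu_{xx},\qquad
\mu:=-\frac{2\pi}{L}H(h_x)+\Bigl(3h_x+\frac1{h_x}\Bigr)h_{xx},
\end{equation}
where $Hv(x)=\frac1L\PV\int_0^Lv(x-\sigma)\cot\frac{\pi\sigma}{L}\ud\sigma$.
Up to the scaling of the coefficients, it was derived formally in
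\cite{Xiang}. Its weak solutions were studied by \textsc{Dal Maso, Fonseca and
Leoni} \cite{DFL} and by \textsc{Fonseca, Leoni and Lu} \cite{FLL}.

Let $W^{m,2}_{\wps}$ be the set of $h\in W^{m,2}_{\mathrm{loc}}(\mathbb{R})$
with $h(x+L)=h(x)-1$; norms are taken over $[0,L]$. By a \emph{strong
solution} on $[0,T]$ we mean a solution
\[
h\in L^\infty(0,T;W^{6,2}_{\wps})\cap L^2(0,T;W^{8,2}_{\wps})
\]
of \eqref{PDE} whose slope $h_x$ is bounded above by a negative constant. Let
$\phi(\cdot,t)$ be the inverse function of $h(\cdot,t)$, and let $\phi_N(t)$
be the sequence of nodal values $\phi(\frac{N-i}{N},t)$, $i\in\mathbb{Z}$. For
$N$-periodic sequences we use the normalization of \cite{GLL},
\[
\langle u,v\rangle:=a\sum_{i=1}^Nu_iv_i,\qquad
\|u\|_{\ell^2}^2:=\langle u,u\rangle,\qquad
\|u\|_{\ell^\infty}:=\max_i|u_i|,
\]
and we write $(Du)_i:=(u_{i+1}-u_i)/a$. Here is the result.

\begin{thm}\label{main}
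Let $h^0\in W^{6,2}_{\wps}$ satisfy $h^0_x\le\beta<0$, and let $h$ be a strong
solution of \eqref{PDE} on a bounded interval $[0,T]$ with $h(0)=h^0$. There
are constants $N_0$ and $C$, depending only on $L$, $\beta$, $T$ and an upper
bound for $\|h^0\|_{W^{6,2}}$, with the following property. For $N>N_0$, the
solution $x(t)$ of \eqref{ODE}--\eqref{fi} with $x(0)=\phi_N(0)$ exists and
stays ordered on $[0,T]$, and for all $t\in[0,T]$,
\begin{equation}\label{rate}
\|x(t)-\phi_N(t)\|_{\ell^2}\le\|x(t)-\phi_N(t)\|_{\ell^\infty}\le Ca,
\qquad \|D(x(t)-\phi_N(t))\|_{\ell^2}\le Ca.
\end{equation}
\end{thm}

Two remarks compare the statement and its proof with \cite{GLL}.

\begin{rem}
The main result of \cite{GLL}, Theorem 1.2 there, is the bound
$\|x-\phi_N\|_{\ell^2}\le C(\beta,\|h^0\|_{W^{m,2}})\,a$ for sufficiently
large $m$. It is stated for the strong solution on the interval $[0,T_m]$ of
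the local existence theorem \cite[Theorem 1.1]{GLL}, where $T_m$ depends on
$\beta$ and $\|h^0\|_{W^{m,2}}$. It therefore follows from Theorem \ref{main}
with $T=T_m$, for every $m\ge6$. In both statements the solution $h$ is given.
All the bounds on $h$ that we need are proved below, and no result of
\cite{GLL} enters the proof of Theorem \ref{main}.
\end{rem}

\begin{rem}
The system \eqref{ODE} is stable only as long as the rescaled terrace widths
$Dx$ are controlled pointwise. An $O(a)$ bound for $x-\phi_N$ in $\ell^2$ does
not give such control, since it yields only
$\|D(x-\phi_N)\|_{\ell^\infty}=O(a^{-1/2})$. In \cite{GLL} this is overcome,
in the manner of \textsc{Strang} \cite{Strang}, by constructing an approximate
solution with truncation error $O(a^7)$. That route uses the Euler-Maclaurin
expansion for singular integrals, the stability of the linearized PDE and of
the linearized ODE, and bounds for the Hessian of the discrete vector field.

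We estimate $D(x-\phi_N)$ in $\ell^2$ instead. An $O(a)$ bound for this
quantity is an $O(a^{1/2})$ bound pointwise, so the argument closes with first
order consistency alone. The price is one more difference on the long-range
term. We handle it by writing the interaction between $k$-th neighbors in the
same form as the interaction between nearest neighbors; see \eqref{compact}.
One discrete chain rule then treats all terms, and the sum over $k$ is bounded
by an elementary integral.
\end{rem}

Let us also record the origin of the ingredients. The comparison with $\phi$
under an \textit{a-priori} assumption is taken from \cite{GLL}, which contains
the only earlier proof known to us. Proving stability in a ball that shrinks
with the mesh is a standard device in numerical analysis; see
\textsc{L\'opez-Marcos and Sanz-Serna} \cite{LS}. Long-range lattice forces
have been treated through sliding averages, and as Riemann sums in the range
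of the interaction, by \textsc{Ingimarson and Pego} \cite{IP} and
\textsc{Wright} \cite{Wright} in the study of long waves. \textsc{Gao, Lu and
Wang} \cite{GLW} proved that strong solutions of the continuum equation (with
$L=1$) stay strictly monotone for all time, and noted that the limit of
\cite{GLL} thus holds for large times as well. Step 1 in the proof of
Proposition \ref{apriori} adapts their use of an $L^2$ bound for $\mu_x$.

The note has four more sections. Section \ref{sec:cont} bounds the continuum
solution and expresses it through step locations. Section \ref{sec:disc} puts
the discrete model in a compact form, and Section \ref{sec:cons} checks its
consistency. Section \ref{sec:conv} contains the stability estimate and the
proof of Theorem \ref{main}.

\section{The continuum model}\label{sec:cont}

Throughout, $h$ is as in Theorem \ref{main}. The letters $b,c,C$ denote
positive constants depending only on the quantities listed there, and $O(a)$
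denotes a quantity bounded pointwise by $Ca$. We usually omit the variable
$t$.

\subsection{Bounds for the step density}

Set $\rho:=-h_x$, $J:=\mu_x$ and $P(\xi):=\ln\xi+\frac32\xi^2$. Then
$\int_0^L\rho\ud x=1$, $P'(\xi)=\xi^{-1}+3\xi\ge3$ for $\xi>0$, and
\begin{equation}\label{rho}
\mu=P(\rho)_x+\frac{2\pi}{L}H\rho,\qquad h_t=J_x,\qquad \rho_t=-J_{xx}.
\end{equation}

\begin{prop}\label{apriori}
For $t\in[0,T]$ we have $\rho\ge c$ and $\|\rho\|_{W^{5,2}}\le C$. Moreover,
$h$ is $C^1$ in $(x,t)$.
\end{prop}

\begin{proof}
Recall that $H$ commutes with derivatives and has norm one on $L^2$. We also
use Moser's product inequality \cite[Chapter 13, \S3]{Taylor}: for periodic
$v$ and $k_1+\dots+k_n\le k$,
\[
\|\partial_x^{k_1}v\cdots\partial_x^{k_n}v\|_{L^2}
\le C(k,n,L)\|v\|_{L^\infty}^{n-1}\|v\|_{W^{k,2}}.
\]
Taking $v=\rho_x$ and $k=5$, we get from the chain rule and Poincar\'e's
inequality
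\begin{equation}\label{moser}
\|\partial_x^7P(\rho)-P'(\rho)\partial_x^7\rho\|_{L^2}
\le K\|\partial_x^6\rho\|_{L^2},
\end{equation}
where $K$ depends only on $L$ and the suprema of $\rho$, $1/\rho$ and
$|\rho_x|$. These are finite for a strong solution, so
$J\in L^2(0,T;W^{5,2})$. By \eqref{rho}, both $v=J$ and $v=\partial_x^5\rho$
then satisfy $v\in L^2(0,T;W^{2,2})$ and $v_t\in L^2(0,T;W^{-2,2})$. By the
Lions-Magenes lemma \cite[Chapter III, Lemma 1.2]{Temam}, such a function lies
in $C([0,T];L^2)$, and $\ddt\|v\|_{L^2}^2$ is twice the pairing of $v_t$ with
$v$. This justifies the energy identities below. It also gives
$\rho\in C([0,T];W^{5,2})$, so $h_x$ and $h_t=J_x$ are continuous.

Step 1. We show that $K\le C$. By \eqref{rho},
$J_t=-(P'(\rho)J_{xx})_{xx}-\frac{2\pi}{L}HJ_{xxx}$. Hence
\begin{equation}\label{Jest}
\frac12\ddt\|J\|_{L^2}^2
\le-3\|J_{xx}\|_{L^2}^2+C\|J_x\|_{L^2}\|J_{xx}\|_{L^2}\le C\|J\|_{L^2}^2,
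\end{equation}
by $\|J_x\|_{L^2}^2\le\|J\|_{L^2}\|J_{xx}\|_{L^2}$ and Young's inequality.
Thus $\|J\|_{L^2}\le C$, and so
$\|P(\rho)_{xx}\|_{L^2}\le C(1+\|\rho_x\|_{L^2})$. Since $\rho$ is positive
with integral one,
$\|\rho\|_{L^2}^2\le\|\rho\|_{L^\infty}\le C(1+\|\rho_x\|_{L^2})$. Therefore
\[
3\|\rho_x\|_{L^2}^2\le-\int_0^L\rho\,P(\rho)_{xx}\ud x
\le C(1+\|\rho_x\|_{L^2})^{3/2}.
\]
This bounds $\|\rho_x\|_{L^2}$, then $\|P(\rho)_{xx}\|_{L^2}$, and then
$\|P(\rho)_x\|_{L^\infty}$. As $\rho$ takes the value $1/L$, also
$|P(\rho)|\le C$. It follows that $c\le\rho\le C$ and $|\rho_x|\le C$.

Step 2. By \eqref{rho} and \eqref{moser}, arguing as in \eqref{Jest},
\[
\frac12\ddt\|\partial_x^5\rho\|_{L^2}^2
=-\int_0^L\partial_x^7\rho\,\partial_x^5J\ud x
\le-3\|\partial_x^7\rho\|_{L^2}^2
+C\|\partial_x^6\rho\|_{L^2}\|\partial_x^7\rho\|_{L^2}
\le C\|\partial_x^5\rho\|_{L^2}^2.
\]
Gr\"onwall's inequality finishes the proof.
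\end{proof}

\subsection{Equation for the step location}

It is convenient to reverse the height variable. Let $X(s,t):=\phi(1-s,t)$ and
$w:=X_s$. Then $X(s+1)=X(s)+L$, and differentiating $h(X(s,t),t)=1-s$ gives
\begin{equation}\label{Xeq}
w=\frac1{\rho\circ X},\qquad X_t=w\,(h_t\circ X)=(J\circ X)_s.
\end{equation}
Proposition \ref{apriori} bounds $\rho$ in $W^{5,2}\subset C^4$ and $J$ in
$W^{3,2}\subset C^2$. Hence, for some $b\in(0,1]$,
\begin{equation}\label{wbounds}
b\le w\le1/b,\qquad \|w\|_{C^3}+\|J\|_{C^2}+\|J\circ X\|_{C^2}\le C.
\end{equation}
To express $\mu$ through $X$, define for $\xi>0$ and $r>0$
\[
g(\xi):=\frac1\xi+\frac1{\xi^3},\qquad
\kappa(s,r):=\frac1{X(s+r)-X(s)}-\frac1{X(s)-X(s-r)}.
\]

\begin{lem}\label{kernel}
We have $|\kappa|+|\kappa_r|+|\kappa_{rs}|\le C/(1+r^2)$, and
\begin{equation}\label{muX}
\mu(X(s))=g(w)_s(s)-\frac2L\int_0^\infty\kappa(s,r)\ud r.
\end{equation}
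\end{lem}

\begin{proof}
By \eqref{wbounds}, the function
\[
p(s,r):=\frac{r}{X(s+r)-X(s)}=\Bigl(\int_0^1w(s+\theta r)\ud\theta\Bigr)^{-1}
\]
is bounded in $C^3(\mathbb{R}^2)$. Direct computation gives
\[
\kappa=\frac{p(s,r)-p(s,-r)}{r}=\int_{-1}^1p_r(s,\theta r)\ud\theta,\qquad
\kappa_r=\frac{w(s-r)p(s,-r)^2-w(s+r)p(s,r)^2}{r^2}.
\]
The first formula gives all three bounds for $r\le1$. The second gives those
on $\kappa_r$ and $\kappa_{rs}$ for $r\ge1$. Also $|\kappa|\le Cr^{-2}$,
because the two denominators in the definition of $\kappa$ are at least $br$
and differ by at most $L$.

Next, $g(w)=(\rho+\rho^3)\circ X$, so $g(w)_s=P(\rho)_x\circ X$ by
\eqref{Xeq}. The partial fraction expansion of the cotangent gives
\[
\pi H\rho(X(s))=-\PV\int_{\mathbb{R}}\frac{\rho(\xi)}{\xi-X(s)}\ud\xi,
\]
with symmetric truncations at $X(s)$ and at infinity. Substitute $\xi=X(s+r)$,
so that $\rho(\xi)\ud\xi=\mathrm{d}r$, and pair $r$ with $-r$. The right side
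becomes $-\int_0^\infty\kappa\ud r$. The principal value is unchanged: for an
integer $M$, the truncation $\varepsilon<|r|<M$ is symmetric in $\xi$ at the
outer ends, and symmetric up to $C\varepsilon^2$ at the inner ends, where the
integrand is at most $C/\varepsilon$ in size. Now \eqref{muX} follows from
\eqref{rho}.
\end{proof}

\section{The BCF type model}\label{sec:disc}

For an integer $k\neq0$, set
\[
(D_ku)_i:=\frac{u_{i+k}-u_i}{ka},\qquad\text{so that } D_1=D,
\qquad\text{and let }\Delta:=D_{-1}D.
\]
These operators commute. If $x$ satisfies \eqref{period}, then $D_kx$ is
$N$-periodic. Products and functions of sequences are taken entry by entry.
Since
\[
\frac1{x_{i+k}-x_i}+\frac1{x_{i-k}-x_i}=\Bigl(D_{-k}\frac1{D_kx}\Bigr)_i,
\]
the system \eqref{ODE}--\eqref{fi} reads
\begin{equation}\label{compact}
\dot x=D_{-1}\frac{Df(x)}{Dx},\qquad
f(x)=D_{-1}\,g(Dx)-\frac{2a}{L}\sum_{k=1}^\infty D_{-k}\frac1{D_kx}.
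\end{equation}

From here on, $\|\cdot\|:=\|\cdot\|_{\ell^2}$ and
$\|\cdot\|_\infty:=\|\cdot\|_{\ell^\infty}$. For $N$-periodic $u$ and $v$,
\begin{alignat}{2}
\langle Du,v\rangle&=-\langle u,D_{-1}v\rangle,\qquad\quad&
\|Du\|^2&\le\|u\|\,\|\Delta u\|,\label{parts}\\
\|u\|_\infty&\le a^{-1/2}\|u\|,&
\|u\|_\infty&\le|\langle u,1\rangle|+\|Du\|,\label{sup}\\
\|D_ku\|&\le\|Du\|,&
\|D_ku\|&\le\frac{2}{|k|a}\|u\|.\label{Dk}
\end{alignat}
Here \eqref{parts} is summation by parts. The second bound in \eqref{sup}
comes from $|u_i-u_j|\le\langle|Du|,1\rangle$, and the first bound in
\eqref{Dk} holds because $D_ku$ is an average of shifts of $Du$. The other two
are immediate. In particular, \eqref{sup} gives
\begin{equation}\label{poincare}
\|u\|\le\|u\|_\infty\le\|Du\|\le\|\Delta u\|
\qquad\text{if }\langle u,1\rangle=0.
\end{equation}

\section{Consistency}\label{sec:cons}

Write $y:=\phi_N$, that is, $y_i=X(ia)$. We need to compare the discrete and
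continuum models only at the level of the flux $J$.

\begin{prop}\label{consistency}
For $t\in[0,T]$,
\[
\dot y=D_{-1}J(y)+O(a),\qquad Df(y)=J(y)\,Dy+O(a).
\]
\end{prop}

\begin{proof}
The first relation follows from \eqref{Xeq} and the $C^2$ bound on $J\circ X$.
The mean value theorem gives $D\mu(y)=J(y)Dy+O(a)$, so it remains to show that
$D(f(y)-\mu(y))=O(a)$.

Let $w^a(s):=\int_0^1w(s+\theta a)\ud\theta$, so that $(Dy)_i=w^a(ia)$. By
\eqref{muX} and \eqref{compact}, we have
$f(y)_i-\mu(y_i)=R_1(ia)-\frac2LR_2(ia)$, where
\begin{align*}
R_1(s)&:=\int_0^1\bigl[g(w^a)_s(s-\theta a)-g(w)_s(s)\bigr]\ud\theta,\\
R_2(s)&:=a\sum_{k=1}^\infty\kappa(s,ka)-\int_0^\infty\kappa(s,r)\ud r
=\int_0^\infty\bigl(r-a\lfloor r/a\rfloor\bigr)\kappa_r(s,r)\ud r.
\end{align*}
The last equality is an integration by parts on each interval $[(k-1)a,ka]$.
By \eqref{wbounds}, $\|w^a(\cdot-\theta a)-w\|_{C^2}\le Ca$ and $w^a\ge b$, so
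$|R_1'|\le Ca$. By Lemma \ref{kernel},
$|R_2'|\le a\int_0^\infty|\kappa_{rs}|\ud r\le Ca$. The difference quotients
of $R_1$ and $R_2$ are therefore $O(a)$.
\end{proof}

\section{Convergence and the proof of Theorem \ref{main}}\label{sec:conv}

\subsection{Stability of the chemical potential}

The next estimate says that, near $y$, the variation of $Df$ is dominated by
the nearest-neighbor repulsion.

\begin{prop}\label{stability}
Assume $a^{1/4}\le b/2$. Fix $t\in[0,T]$, let $x$ satisfy \eqref{period}, and
suppose that $z:=D(x-y)$ satisfies
\begin{equation}\label{assumption}
\|z\|\le a^{3/4}.
\end{equation}
Then $b/2\le D_kx\le2/b$ for all $k\ge1$, and
\[
\|Df(x)-Df(y)-g'(Dx)\Delta z\|\le C\Theta,\qquad
\Theta:=\|z\|^{1/2}\|\Delta z\|^{1/2}+a^{1/4}\|\Delta z\|.
\]
\end{prop}

\begin{proof}
Step 1. We first prove a chain rule that is uniform in $k$. Fix $k\ge1$ and
set $u:=D_kx$, $v:=D_ky$ and $\zeta:=u-v$. Since
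$v_i=\int_0^1w(ia+\theta ka)\ud\theta$, \eqref{wbounds} gives
\[
b\le v\le1/b,\qquad |D_{\pm1}v|+|\Delta v|\le C.
\]
By \eqref{Dk}, $\|\zeta\|\le\|z\|$ and $\|\Delta\zeta\|\le\|\Delta z\|$. Hence
$\|\zeta\|_\infty\le a^{1/4}\le b/2$ by \eqref{sup}, and $b/2\le u\le2/b$.
Also, $\zeta$ has mean zero, so $\|\zeta\|_\infty\le\|D\zeta\|$.

Let $F$ be either $g$ or $\xi\mapsto1/\xi$, and set $q:=F(u)-F(v)$. We claim
that
\begin{equation}\label{chain}
\|Dq\|\le C\|D\zeta\|,\qquad \|\Delta q-F'(u)\Delta\zeta\|\le C\Theta.
\end{equation}
Taylor's formula gives
\[
(DF(u))_i=F_1(u_i,u_{i+1})(Du)_i,\qquad
(\Delta F(u))_i=F'(u_i)(\Delta u)_i
+\sum_\pm F_2(u_i,u_{i\pm1})(D_{\pm1}u)_i^2,
\]
where
$F_n(\xi,\eta):=\int_0^1(1-\theta)^{n-1}F^{(n)}(\xi+\theta(\eta-\xi))\ud\theta$.
The functions $F'$, $F_1$, $F_2$ are bounded and Lipschitz for arguments in
$[b/2,2/b]$. Subtract the same identities for $v$. Since $D_{\pm1}v$ and
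$\Delta v$ are bounded, we obtain the pointwise bounds
\begin{align*}
|Dq|&\le C\|\zeta\|_\infty+C|D\zeta|,\\
|\Delta q-F'(u)\Delta\zeta|&\le C\|\zeta\|_\infty
+C\sum_\pm\bigl(|D_{\pm1}\zeta|+|D_{\pm1}\zeta|^2\bigr).
\end{align*}
The first line proves the first claim. By \eqref{sup}, the right side of the
second line has norm at most $C(\|D\zeta\|+a^{-1/2}\|D\zeta\|^2)$. This is at
most $C\Theta$, because $\|D\zeta\|^2\le\|z\|\|\Delta z\|$ by \eqref{parts},
and $a^{-1/2}\|z\|\le a^{1/4}$. This proves \eqref{chain}.

Step 2. We now sum over the range of the interaction. By \eqref{compact},
\[
Df(x)-Df(y)=\Delta\bigl(g(Dx)-g(Dy)\bigr)
-\frac{2a}{L}\sum_{k=1}^\infty D_{-k}Dq_k,\qquad
q_k:=\frac1{D_kx}-\frac1{D_ky}.
\]
By \eqref{chain} with $k=1$ and $F=g$, the first term differs from
$g'(Dx)\Delta z$ by at most $C\Theta$ in norm. For the series we use
\eqref{chain} with $F(\xi)=1/\xi$. Note that $D\zeta=D_kz$, and that
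$\Theta\le2\|\Delta z\|$ by \eqref{poincare}. The two bounds in \eqref{Dk}
give, respectively,
\[
\|D_{-k}Dq_k\|\le\|\Delta q_k\|\le C\|\Delta z\|,\qquad
\|D_{-k}Dq_k\|\le\frac{C}{ka}\|D_kz\|\le\frac{C}{(ka)^2}\|z\|.
\]
Comparing the sum with the integral of a nonincreasing function, we conclude
that
\[
a\sum_{k=1}^\infty\|D_{-k}Dq_k\|
\le C\int_0^\infty\min\Bigl\{\|\Delta z\|,\frac{\|z\|}{r^2}\Bigr\}\ud r
=2C\|z\|^{1/2}\|\Delta z\|^{1/2}\le 2C\Theta.\qedhere
\]
\end{proof}

\subsection{Convergence of the ODE to the PDE}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x(t)$ be the maximal ordered solution of \eqref{ODE} with $x(0)=y(0)$.
Set $e:=x-y$ and $z:=De$, and take $N$ so large that $a^{1/4}\le b/2$.

Step 1. Suppose that $x$ exists and satisfies the \textit{a-priori} assumption
\eqref{assumption} on some interval $[0,\tau]\subset[0,T]$. By \eqref{compact}
and Proposition \ref{consistency},
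\begin{equation}\label{error}
\dot e=D_{-1}V+O(a),\qquad
V:=\frac{Df(x)}{Dx}-J(y)=\frac{Df(x)-Df(y)-J(y)z+O(a)}{Dx}.
\end{equation}
Since $J$ is bounded and $\|z\|\le\Theta$ by \eqref{poincare}, Proposition
\ref{stability} gives
\[
\Bigl\|V-\frac{g'(Dx)}{Dx}\Delta z\Bigr\|\le C(\Theta+a),\qquad
\frac{g'(Dx)}{Dx}=-\frac1{(Dx)^3}-\frac3{(Dx)^5}\le-c.
\]
Summing by parts and using $\|Dz\|\le\|\Delta z\|$, we find
\begin{align*}
\frac12\ddt\|z\|^2&=-\langle D_{-1}z,\dot e\rangle
\le\langle\Delta z,V\rangle+Ca\|Dz\|\\
&\le-(c-Ca^{1/4})\|\Delta z\|^2+C\|z\|^{1/2}\|\Delta z\|^{3/2}+Ca\|\Delta z\|.
\end{align*}
For large $N$ we have $Ca^{1/4}\le c/2$, and Young's inequality yields
\[
\ddt\|z\|^2\le C\bigl(\|z\|^2+a^2\bigr).
\]
As $z(0)=0$, Gr\"onwall's inequality gives $\|z\|\le Ca$. Moreover, $D_{-1}V$
has mean zero, so \eqref{error} and $e(0)=0$ give
$|\langle e,1\rangle|\le Ca$. With \eqref{sup}, we obtain
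\begin{equation}\label{final}
\|e\|_\infty+\|z\|\le C_1a\qquad\text{on }[0,\tau],
\end{equation}
where $C_1$ depends only on the quantities listed in the theorem, and not on
$\tau$ or $N$.

Step 2. We remove the \textit{a-priori} assumption. Take $N$ so large that
also $C_1a<a^{3/4}$. Let $\tau^*$ be the supremum of the times $\tau$ allowed
in Step 1; it is positive because $z(0)=0$. On $[0,\tau^*)$ we have
\eqref{final} and $Dx\ge b/2$, so $x$ stays in a compact set of ordered
configurations. Hence $x$ extends beyond $\tau^*$, and \eqref{final} holds on
$[0,\tau^*]$. In particular $\|z(\tau^*)\|<a^{3/4}$. If $\tau^*<T$, then by
continuity \eqref{assumption} would hold on a longer interval, which is
impossible. Thus $\tau^*=T$, and \eqref{final} gives \eqref{rate}.
\end{proof}

\end{document}
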